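# On the Impossibility of Convex Fisher Consistent Losses for Dynamic Treatment Regimes with State-Based Scores

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can an optimal dynamic treatment regime (DTR) be learned by minimizing one convex loss over all stages at once? Existing negative results cover smooth, symmetric surrogates with the argmax link. We settle the question for Markov models in which the score at each stage is a function of the current state. For any number of stages $T\ge2$ and any numbers of treatments, no convex loss with finite-dimensional scores is Fisher consistent. The link function and the dependence of the loss on treatments and rewards are arbitrary, and no smoothness, symmetry or coercivity is assumed. For the outcome-weighted surrogates used in direct search, the impossibility extends to infinite-dimensional scores. We also prove that no convex loss built from single transitions, with finite-dimensional scores, is consistent even for policy evaluation. The double sampling problem of reinforcement learning therefore cannot be solved by a better convex loss. Finally, we construct a consistent two-stage convex loss with infinite-dimensional scores, so the dimension hypothesis in the general theorem is necessary.

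**Keywords:** dynamic treatment regimes, Fisher consistency, convex calibration dimension, reinforcement learning, double sampling.

## 1 Introduction

A DTR assigns a treatment at each of several stages, using what is known about the patient at that time. With one stage, the optimal rule can be learned by minimizing a convex loss, through either regression or weighted classification. With several stages, the standard methods give up part of this simplicity. Q-learning solves a sequence of regressions, each depending on the solution of the last. Simultaneous direct search (Laha et al., 2024, 2025) solves one problem, but that problem is non-convex.

Laha, Chapagain, Cicherski and Sonabend-W (2025) ask whether this non-convexity is necessary. They rule out concave surrogates that are permutation equivariant, relative-margin-based, and generated by a strictly concave, thrice continuously differentiable template. They suggest that convexification may be impossible in general, while cautioning that a link other than argmax could change the answer. They also ask which surrogates remain consistent over restricted classes of scores.

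The concern about links is well founded. Every prediction problem with finitely many labels and decisions has a consistent convex surrogate, once the score dimension and the link may be chosen freely (Ramaswamy and Agarwal, 2016). Showing that convexity itself is the obstacle therefore requires handling all dimensions and all links.

Reinforcement learning faces a related difficulty. The squared Bellman error is non-convex for control, and its sample version is biased unless each transition can be drawn twice (Baird, 1995). Convex replacements have been proposed, but they use deterministic dynamics or again contain a conditional expectation (Mehta and Meyn, 2020; Bas-Serrano et al., 2021).

We study these questions when a state $S_t$ summarizes everything relevant about the past and the stage-$t$ score is a function of $S_t$. This is the standard setting of reinforcement learning, and it describes a DTR with correctly chosen tailoring variables. The score class is correctly specified, and the non-concave surrogates of Laha et al. (2025) are consistent over it. Our results do not address scores that range over all functions of the full history.

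### 1.1 Main contributions

**Concave surrogates.** No concave outcome-weighted surrogate is Fisher consistent over state-based scores, for any score space and any link (Theorem 3.1).

**General convex losses.** Our main result, Theorem 4.1, allows the loss to use the rewards in any way. For every convex loss with finite-dimensional scores, there is a finite Markov model with two initial states that need different treatments but can be given identical scores at no cost in risk. No link can repair this. Thus the smallest dimension of a consistent convex loss is at most $k_1-1$ for one stage and is infinite for two.

**Double sampling.** If the loss is a sum over single transitions, the failure occurs even when only the first treatment affects the rewards (Theorem 4.2).

**Sharpness.** For two stages and binary treatments, convex losses achieve any prescribed positive regret in fixed dimension, and zero regret in infinite dimension (Proposition 5.1).

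### 1.2 Organization

Section 2 gives the setup, and Sections 3–5 state the results. Section 6 compares them with earlier work, and Section 7 concludes. The Supplementary Material contains the proofs.

### 1.3 Notation

We write $[k]=\{1,\dots,k\}$ and $u_+=\max(u,0)$. The closure of a set $X$ is $\overline X$, and the subdifferential of a convex function $g$ is $\partial g$. A function is *coercive* if its sublevel sets are bounded. We use the following standard facts about finite functions on Euclidean spaces (Rockafellar, 1970, Theorems 8.6, 23.8, 25.5 and 35.1).

- A convex function that is bounded above on a ray is nonincreasing along every line in that direction.
- The subdifferential of a sum of convex functions is the sum of their subdifferentials.
- A convex function is differentiable almost everywhere.
- A convex–concave function on a product of open convex sets is locally Lipschitz.

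## 2 Mathematical setup

Fix $T\ge2$ and $k_1,\dots,k_T\ge2$. A trajectory is $(S_1,A_1,Y_1,\dots,S_T,A_T,Y_T)$, with states $S_t$, treatments $A_t\in[k_t]$ and rewards $Y_t$. Let $H_t$ contain everything that precedes $A_t$. We denote by $\mathcal M$ the class of finitely supported laws satisfying the following assumptions.

- **I. Randomization.** $A_t$ is uniform on $[k_t]$ and independent of $H_t$.
- **II. Markov property.** $(Y_t,S_{t+1})$ is independent of $H_t$ given $(S_t,A_t)$.
- **III. Rewards.** $0<Y_t\le5$.

The bound $5$ only accommodates our examples. An impossibility result for $\mathcal M$ also holds for every larger class.

The value $V(d)$ of a DTR $d$ is the expected total reward when treatments follow $d$, and $V_*=\sup_dV(d)$. With $Q^*_{T+1}=0$, the optimal Q-functions are
$$Q_t^*(s,a)=E\big[Y_t+\max_bQ^*_{t+1}(S_{t+1},b)\mid S_t=s,A_t=a\big].$$
Let $\mathcal M_0\subset\mathcal M$ consist of the laws for which $Q_t^*(s,a)$ does not depend on $a$ when $t\ge2$.

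### 2.1 The surrogate problem

Let $\mathcal X_1,\dots,\mathcal X_T$ be convex subsets of real vector spaces. A *score* $f=(f_1,\dots,f_T)$ assigns a point $f_t(s)\in\mathcal X_t$ to each stage-$t$ state $s$. *Links* are arbitrary maps $\mathrm{pred}_t:\mathcal X_t\to[k_t]$. We write $V(f)$ for the value of the DTR $(\mathrm{pred}_t\circ f_t)_{t\in[T]}$.

Put $\bar A=(A_1,\dots,A_T)$ and $\bar Y=(Y_1,\dots,Y_T)$. A *convex loss* is a real-valued function $L(x_1,\dots,x_T;\bar A,\bar Y)$ that is jointly convex in $(x_1,\dots,x_T)$. Its risk is
$$R(f)=E\,L\big(f_1(S_1),\dots,f_T(S_T);\bar A,\bar Y\big).$$
The coordinates of a score may represent class scores, Q-values, density ratios or any other auxiliary quantities. The propensity scores are constants under Assumption I, so $L$ may use them too.

**Definition 2.1.** A loss with given links is *Fisher consistent* with respect to a class $\mathcal P$ if, for every law in $\mathcal P$, $R(f^{(n)})\to\inf_fR(f)$ implies $V(f^{(n)})\to V_*$.

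We will use a consequence of consistency that does not involve the links. Call two initial states $i,i'$ *opposed* if both have positive probability and the sets $\arg\max_aQ_1^*(i,a)$ and $\arg\max_aQ_1^*(i',a)$ are disjoint. Say that $L$ *separates* $\mathcal P$ if, for every law in $\mathcal P$ and every opposed pair,
$$\inf\{R(f):f_1(i)=f_1(i')\}>\inf_fR(f).\tag{2.1}$$

**Lemma 2.1.** *Let $\mathcal P$ be $\mathcal M$ or $\mathcal M_0$. If $L$ is Fisher consistent with respect to $\mathcal P$ for some links, then it separates $\mathcal P$. If $L$ separates $\mathcal P$, then $\inf_fR(f)>-\infty$ for every law in $\mathcal P$.*

*Proof.* A score with $f_1(i)=f_1(i')$ treats one of the two states suboptimally. The regret of such scores is therefore bounded away from zero, so they contain no minimizing sequence. This gives (2.1).

If some law has $\inf R=-\infty$, mix it with a law on disjoint states that has an opposed pair. Both sides of (2.1) equal $-\infty$ for the mixture. ∎

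## 3 Concave surrogates

Simultaneous direct search maximizes an inverse probability weighted average of a surrogate $\psi$. Under Assumption I, this amounts to using the loss
$$L=-\Big(\prod_{t=1}^Tk_t\Big)\Big(\sum_{t=1}^TY_t\Big)\,\psi(x_1,\dots,x_T;\bar A).\tag{3.1}$$

**Theorem 3.1.** *Let the $\mathcal X_t$ be convex subsets of arbitrary real vector spaces, and let $\psi$ be real-valued and concave in $(x_1,\dots,x_T)$. For no choice of links is (3.1) Fisher consistent with respect to $\mathcal M$.*

The proof, in Section S1, uses two initial states that lead to the same second-stage states. One of them has much larger rewards and so controls the second-stage scores. A midpoint inequality then forces the other state to behave as if its second treatment could not be tailored.

This argument exploits the multiplicative form of (3.1). One might hope to escape it by adding regression terms or by augmenting the weights. The next section covers all such modifications.

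## 4 General convex losses

**Theorem 4.1.** *Let $\mathcal X_t=\mathbb R^{d_t}$ with $d_t<\infty$, and let $L$ be any convex loss. Then some law in $\mathcal M$ has opposed states $i,i'$ such that*
$$\inf\{R(f):f_1(i)=f_1(i')\}=\inf_fR(f).$$
*In particular, $L$ is not Fisher consistent with respect to $\mathcal M$ for any links.*

We comment on the scope of the theorem.

(i) **Exact minimizers.** If $L$ is strictly convex and coercive, the unique risk minimizer itself gives $i$ and $i'$ the same score.

(ii) **Memory.** The proof uses laws in which, for $t\ge2$, the state $S_t$ records the entire history except $S_1$. Omitting a single baseline covariate that has become irrelevant is enough to cause the failure.

(iii) **Linear classes.** On a finite state space, our scores and all Q-functions are linear in the state indicators. Hence no convex loss is consistent over all correctly specified linear classes. For $T=1$, least squares is.

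(iv) **Constraints.** The theorem also holds if each $\mathcal X_t$ is a closed convex subset of $\mathbb R^{d_t}$ and $L$ is $\kappa$-Lipschitz in the scores. The function $\tilde L(x)=\inf_{x'}\{L(x')+\kappa\|x-x'\|\}$ is a convex extension of $L$. It satisfies $\tilde L(x)\ge L(\Pi x)$, where $\Pi$ is the stagewise projection. Replacing $L$ by $\tilde L$ therefore changes neither infimum.

### 4.1 Losses on single transitions

Call $L$ a *transition loss* if
$$L=\sum_{t<T}L_t(x_t,x_{t+1};A_t,Y_t)+L_T(x_T;A_T,Y_T).$$
The squared temporal difference error is an example. Such losses are attractive because they avoid products of inverse propensity scores.

**Theorem 4.2.** *If the loss in Theorem 4.1 is a transition loss, then the law can be chosen in $\mathcal M_0$.*

On $\mathcal M_0$, the function $Q_1^*$ is the Q-function of the policy that generated the data. Thus no convex transition loss with finite-dimensional scores can recover even that function, whatever auxiliary coordinates and decoding it uses. In contrast, regressing the whole return $\sum_tY_t$ on $(S_1,A_1)$ is convex and consistent on $\mathcal M_0$.

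### 4.2 Proof outline and challenges

Both theorems are proved in Section S2. Let $\theta$ be the treatment effect at a second-stage state. The first-stage score can learn about $\theta$ through the second-stage score, or directly through the reward $Y_2$.

The first route is unreliable. In a joint minimization, first-stage states also move the second-stage scores that they use. If these scores are finite-dimensional, a change in the frequencies of other first-stage states can cancel the relevant effect of a change in $\theta$. Lemma S2.2 makes this precise. A transition loss has no second route, which gives Theorem 4.2.

A general loss must then obtain the slope of the optimal value $\theta_+$ by the second route. That slope jumps from $0$ to $1$ at $\theta=0$. We show that joint convexity does not permit this jump when the first-stage score is finite-dimensional.

The main difficulty is that a general convex loss can be degenerate exactly where treatments tie, so no implicit function theorem applies. Moreover, the strict inequality (2.1) need not survive limits of models. Lemma S2.1 handles both problems. It finds scores at which states can be frozen while (2.1) is preserved exactly.

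## 5 What convex losses can achieve

**Proposition 5.1.** *Let $T=k_1=k_2=2$ and $\mathcal X_2=[0,5]^2$.*

*(a) For each $\tau\in(0,1]$, there are links and a smooth, strongly convex loss with $\mathcal X_1=[-11,11]$ such that, under every law in $\mathcal M$, every minimizing sequence satisfies $\limsup_n\{V_*-V(f^{(n)})\}\le\tau$.*

*(b) With $\mathcal X_1=[-11,11]^{\mathbb N}$, some convex loss is Fisher consistent with respect to $\mathcal M$ for suitable links.*

The proof is in Section S3. By part (b), finite dimension cannot be dropped from Theorem 4.1, and the form (3.1) cannot be dropped from Theorem 3.1.

## 6 Comparison with related literature

### 6.1 Direct search

The closest results are those of Laha et al. (2024), on smooth concave margin-based surrogates, and Laha et al. (2025, Theorem 3.1). Their inconsistency results hold even for unrestricted history-dependent scores, so ours do not contain them. For state-based scores, we remove all of their structural assumptions on the surrogate and the link.

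On the positive side, Lemma 4.4 of Laha et al. (2025) implies that their kernel-based and product-based surrogates are consistent over state-based scores. To apply it, take $f_t^*(s)$ to be the indicator vector of an optimal treatment. Theorem 3.1 shows that non-concavity is necessary for this property. The consistent cascade loss of Liu et al. (2026) is also built from products across stages and is not jointly convex.

### 6.2 Reinforcement learning

Barnard (1993) showed that the temporal difference update is generally not a gradient. Baird (1995) and Sutton and Barto (2018, Chapter 11) describe obstacles to minimizing the Bellman error. These arguments concern particular updates and objectives, whereas Theorem 4.2 covers every convex transition loss.

Known remedies leave our framework. They use an inner maximization (Antos et al., 2008), pairs of observations (Feng et al., 2019), or the transition probabilities themselves, as in linear programming (Manne, 1960).

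### 6.3 Convex calibration dimension

Ramaswamy and Agarwal (2016) and Finocchiaro et al. (2021) derive dimension lower bounds from the observation that a linear relation among subgradients leaves a minimizer unchanged. We borrow this observation twice. In our problem, however, minimizers at different states are coupled, and a direct dimension count gives no contradiction.

The penalization step in Lemma S2.2 is adapted from the theory of viscosity solutions (Crandall and Lions, 1983). Proposition 5.1 uses the usual Neyman orthogonal correction (Chernozhukov et al., 2018).

## 7 Discussion

With finite-dimensional state-based scores, a method that minimizes a single sample average cannot be both convex and exactly consistent. The failure already occurs in a two-stage randomized trial with a correctly specified model.

The results have two limits. First, the loss is fixed in advance and sees the states only through their scores. We do not exclude losses tailored to a given finite state space, or dimensions that grow with the sample size. Second, Theorem 4.1 is qualitative, and Proposition 5.1(a) shows that convex losses can come arbitrarily close. The cost of such approximation as $T$ grows remains to be determined.

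---

# Supplementary Material

## S1 Proof of Theorem 3.1

Suppose that (3.1) is Fisher consistent.

**The models.** For $\varepsilon\in(0,1]$, define $P_\varepsilon$ as follows. The state $S_1$ is uniform on $\{0,1\}$. If $A_1=1$, then $S_2$ is uniform on $\{+,-\}$. Otherwise $S_2=\circ_{S_1}$, a state private to $S_1$. Later states equal $S_2$.

The reward accumulated from stage 2 onward is

- $5\varepsilon$ if $S_2=+$ and $A_2=1$, or if $S_2=-$ and $A_2\ne1$;
- $\varepsilon$ in the other cases with $S_2\in\{+,-\}$;
- $3\varepsilon$ at the private states.

To realize this, let $Y_t=\varepsilon/T$ for $t\ge3$ and let $Y_2$ be the remainder. At state $0$, set $Y_1=4-3\varepsilon$ if $A_1=1$ and $Y_1=5-3\varepsilon$ otherwise. At state $1$, the corresponding rewards are $\varepsilon$ and $2\varepsilon$. Treatment $1$ is uniquely optimal at state $1$, where it yields $6\varepsilon$ against $5\varepsilon$.

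Let $P_0$ have one initial state and two second-stage states, reached by $A_1=1$ and $A_1\ne1$. Its total reward is $4$ if $A_1=1$ and $5$ otherwise. Treatment $1$ is suboptimal under $P_0$.

**The risks.** Let $x$ collect the scores of an initial state and its private state. Let $y$ collect the scores, at stages $t\ge2$, of a state reached by $A_1=1$. Put $\ell=-\psi\prod_tk_t$. Averaging over treatments, define the convex functions
$$a(x,y)=E[\ell\,1\{A_1=1,A_2=1\}],\quad b(x,y)=E[\ell\,1\{A_1=1,A_2\ne1\}],\quad c(x)=E[\ell\,1\{A_1\ne1\}].$$
The risk under $P_0$ is $R_0=4a+4b+5c$. Its infimum $R_0^*$ is finite by Lemma 2.1. Given $y_+$ and $y_-$, put
$$\bar R(x)=\tfrac12\{R_0(x,y_+)+R_0(x,y_-)\},\qquad D(x)=\tfrac12\{(a-b)(x,y_+)-(a-b)(x,y_-)\},$$
and $e(x)=\bar R(x)-R_0^*\ge0$. The risk under $P_\varepsilon$ satisfies
$$2R_\varepsilon=(1-\varepsilon)\bar R(x_0)+\varepsilon(\bar R+2D)(x_0)+\varepsilon(\bar R+2D)(x_1).\tag{S1.1}$$
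By Lemma 2.1 for $P_1$, the function $\bar R+2D$ is bounded below uniformly in all scores.

**The contradiction.** By consistency under $P_\varepsilon$, we can choose scores with $2R_\varepsilon\le\inf2R_\varepsilon+\varepsilon^2$ for which $x_1$ selects treatment $1$. Scores with $x_0=x_1$ and $y_+=y_-$ show that $\inf2R_\varepsilon\le(1+\varepsilon)R_0^*$. Hence (S1.1) gives $e(x_0)\to0$ as $\varepsilon\to0$. Comparing with the scores obtained by replacing $x_1$ by $x_0$ gives
$$e(x_1)\le e(x_0)+2\{D(x_0)-D(x_1)\}+\varepsilon.\tag{S1.2}$$

Next, observe that
$$(\bar R+4D)(x_1)=4a(x_1,y_+)+4b(x_1,y_-)+5c(x_1),$$
$$(\bar R-4D)(x_0)=4a(x_0,y_-)+4b(x_0,y_+)+5c(x_0).$$
By convexity, their sum is at least $2R_0\big(\frac{x_0+x_1}2,\frac{y_++y_-}2\big)\ge2R_0^*$. Thus
$$4\{D(x_0)-D(x_1)\}\le e(x_0)+e(x_1).$$
Substituting in (S1.2) yields $e(x_1)\le3e(x_0)+2\varepsilon\to0$. Since $R_0(x_1,y_+)-R_0^*\le2e(x_1)$, the scores $(x_1,y_+)$ form a minimizing sequence for $P_0$. They all select treatment $1$, a contradiction. ∎

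## S2 Proofs of Theorems 4.1 and 4.2

For Theorem 4.1, suppose that $L$ separates $\mathcal M$, and put $\Phi(\theta)=\theta_+$. For Theorem 4.2, suppose that the transition loss $L$ separates $\mathcal M_0$, and put $\Phi(\theta)=\theta$. We derive a contradiction in each case. Steps 1–4 apply to both.

### S2.1 Step 1: reduction to networks

A *network* has finitely many *parents* $i$, finitely many *children* $j$ with parameters $\theta_j\in(-1,1)$, and edge weights $w_{ij\rho}\ge0$ for $\rho\in\{-1,1\}$. The *gap* of parent $i$ is
$$\gamma_i=\sum_{j,\rho}w_{ij\rho}\{\rho+\Phi(\theta_j)\}.$$

A network defines a law as follows. Draw $(I,J,\rho)$ with probability proportional to $w$. Set $S_1=I$ and $S_t=(J,A_1,Y_1,\dots,A_{t-1},Y_{t-1})$ for $t\ge2$. Rewards lie in $\{1,2\}$, with $Y_t=1$ for $t\ge3$. Given everything drawn before them, $Y_1$ and $Y_2$ equal $2$ with probabilities
$$\tfrac12+\tfrac\rho4\,1\{A_1=1\}\qquad\text{and}\qquad\tfrac12+\tfrac{\theta_J}4\,1\{A_1=A_2=1\}.$$
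For Theorem 4.2, replace the last indicator by $1\{A_1=1\}$. The law belongs to $\mathcal M$ or $\mathcal M_0$, respectively. For every $a\ne1$, the difference $Q_1^*(i,1)-Q_1^*(i,a)$ is a positive multiple of $\gamma_i$.

Let $x_i=f_1(i)$. Let the finite-dimensional vector $y_j$ list all later scores at states with $J=j$. Up to a positive factor, the risk is
$$\sum_{i,j,\rho}w_{ij\rho}\,\ell(x_i,y_j;\rho,\theta_j),\tag{S2.1}$$
where $\ell$ is the risk of a law with one edge.

That one-edge law makes sense for all $(\rho,\theta)\in[-2,2]^2$, and $\ell$ is separately affine in $\rho$ and $\theta$. By Lemma 2.1, we may add a constant to $L$ so that the four corner functions are nonnegative. On $[-1,1]^2$, $\ell$ is a combination of them with coefficients in $[1/16,9/16]$. From now on the parameters lie in $[-1,1]^2$, and we use only the following properties.

- **(P1)** $\ell$ is nonnegative, convex in $(x,y)$, and separately affine in $\rho$ and $\theta$. Changing $(\rho,\theta)$ changes it by a factor of at most $9$.
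- **(P2)** If $\gamma_i>0>\gamma_{i'}$, then merging $i$ and $i'$ into one parent strictly increases the infimum of (S2.1).
- **(P3)** For Theorem 4.2 only: $\dot\ell(x,y):=\partial_\theta\ell(x,y;1,\theta)$ does not depend on $x$.

Property (P3) holds because $x$ enters only $L_1$, whose expectation does not involve $\theta$. We use the notation $\dot\ell$ in both cases.

**Reduction to coercive losses.** Let $W$ be the subspace of directions in $(x,y)$ along which $\ell$ is invariant for all parameters. Suppose that $\ell$ is not coercive on $W^\perp$. By (P1), there is a nonzero $(p,q)\in W^\perp$ along which $\ell$ is nonincreasing for all parameters. Replace $\ell$ by
$$\lim_{s\to\infty}\ell(x+sp,y+sq;\rho,\theta).$$
No network infimum changes, since all parents can be translated by $sp$ and all children by $sq$. Hence (P1)–(P3) persist, and $W$ grows. After finitely many repetitions, $\ell$ is coercive on $W^\perp$.

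Now restrict $x$ to the orthogonal complement of $\{p:(p,0)\in W\}$, and restrict $y$ likewise. Then $\ell$ is coercive in either argument, uniformly over the parameters and over bounded values of the other argument.

### S2.2 Step 2: freezing scores

A *pin* is a parent with a fixed score $x$, or a child with a fixed pair $(y,\theta)$. A set of pins is *admissible* if (P2) continues to hold in all networks that use pins from the set. Here the infimum is over the scores of the unpinned nodes, and the two merged parents are unpinned.

The empty set is admissible, and each network uses finitely many pins. By Zorn's lemma there is a maximal admissible set, which we fix. Henceforth "pin" means an element of this set. Let $X$ be the set of parent pins and $\Gamma$ the set of child pins.

**Gadgets.** Take a network, possibly with pins, and distinguish one unpinned node as its *root*. Let $G(u,\theta)$ be the infimum of (S2.1) over the other unpinned nodes when the root has score $u$ and, if it is a child, parameter $\theta$. We call $G$ a *gadget*. For a parent root, $\theta$ is a dummy variable.

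Fix the kind of root. Gadgets are finite, nonnegative, convex in $u$ and concave in $\theta$, and hence locally Lipschitz. They form a convex cone, because networks can be rescaled and joined at their roots. By (P1), a gadget that is coercive in $u$ is so uniformly in $\theta$.

A pair of gadgets $(G,G')$ is a *conflict at $\theta$* if $G'$ arises from $G$ by merging two unpinned, non-root parents whose gaps at $\theta$ have strictly opposite signs. Admissibility and maximality give, respectively:

- **(G1)** For every conflict at $\theta$, every gadget $\mathcal L$ and every $t>0$, $\inf_u(\mathcal L+tG)(u,\theta)<\inf_u(\mathcal L+tG')(u,\theta)$.
- **(G2)** If $G(u,\theta)<G'(u,\theta)$ for every conflict at $\theta$, then the root with score $u$ and parameter $\theta$ is a pin.

**Frames.** Let $G_0,\dots,G_r$ be gadgets, with $r\ge0$ and $G_0$ coercive. For $z\in\mathbb R^r$ and $\lambda\in[0,1]^r$, put
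$$\Psi_{z,\theta}(u)=G_0(u,\theta)+\sum_{j=1}^r\big(G_j(u,\theta)-z_j\big)_+,$$
$$h(\lambda)=\min_u\Big\{G_0(u,\theta)+\sum_{j=1}^r\lambda_j\big(G_j(u,\theta)-z_j\big)\Big\}.$$
By the minimax theorem, $\min\Psi_{z,\theta}=\max h$, and any minimizer $u$ and maximizer $\lambda$ form a saddle point. We call the maximizers *multipliers*.

The tuple $(G_0,\dots,G_r;z,\theta)$ is a *frame of size $r$* if all its multipliers lie in $(0,1)^r$. In that case
$$G_j(u,\theta)=z_j\quad\text{for all }j\ge1\text{ and }u\in\arg\min\Psi_{z,\theta}.\tag{S2.2}$$
The frame *lies in* an open set $O$ if $\arg\min\Psi_{z,\theta}\subset O$. Every coercive gadget gives a frame of size zero.

By continuity and coercivity, the sets of minimizers and multipliers are upper semicontinuous. Being a frame in $O$ is therefore *stable*: it persists under small changes of $(z,\theta)$, and under adding to $G_0$ small nonnegative multiples of finitely many given gadgets.

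**Lemma S2.1.** *Let $O$ be open, and let $B\subset(-1,1)$ be an open interval or a singleton. Suppose that some frame with $\theta\in B$ lies in $O$. Then there are gadgets $G_0,\dots,G_r$ and a compact box $N$, with nonempty interior relative to $\mathbb R^r\times B$, such that each $(z,\theta)\in N$ gives a frame in $O$. Moreover, there are nonempty convex sets $\mathcal K(z,\theta)$, with compact graph over $N$, satisfying the following.*

1. *Every gadget is constant on each $\mathcal K(z,\theta)$.*
2. *For each gadget $G$ there is $\tau>0$ such that $\mathcal K(z,\theta)\subset\arg\min\{\Psi_{z,\theta}+tG(\cdot,\theta)\}$ for all $t\in[0,\tau]$ and $(z,\theta)\in N$.*
3. *Every point of $\mathcal K(z,\theta)$ is a pin with parameter $\theta$.*
4. *For every open $O'\supset\mathcal K(z,\theta)$, some frame with this $\theta$ lies in $O'$.*

*Proof.* **Frames have size at most $\dim u$.** The function $z\mapsto\max h$ is convex, and each multiplier is the negative of a subgradient. After a small change of $z$, we may therefore assume that the multiplier $\lambda$ is unique. Let $u$ attain $h(\lambda)$, and choose $\xi_j\in\partial_uG_j(u,\theta)$ with $\xi_0+\sum_j\lambda_j\xi_j=0$.

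If $r>\dim u$, some nonzero $c$ satisfies $\sum_{j\ge1}c_j\xi_j=0$. Then $u$ also attains $h(\lambda+sc)$ for small $|s|$. So $h$ is affine on this segment. It has an interior maximum there and is thus constant, contradicting uniqueness.

**A frame of maximal size responds affinely.** Take a frame of maximal size among those in $O$ with $\theta\in B$. By stability, there is a box $N$ around its $(z,\theta)$ that consists of such frames.

Fix gadgets $G^1,\dots,G^k$. By stability and compactness, there is $\tau>0$ such that adding $\sum_lt_lG^l$ to $G_0$ gives a frame in $O$ for all $t\in[0,\tau]^k$ and $(z,\theta)\in N$. Fix $(z,\theta)$, suppress it from the notation, and consider the concave function
$$v(t)=\min_u\Big\{\Psi(u)+\sum_lt_lG^l(u)\Big\}.$$

Suppose that $v$ is not affine in $t_1$ for some fixed $t'=(t_2,\dots,t_k)$. Absorb $\sum_{l\ge2}t_lG^l$ into $G_0$, and append
$$G_{r+1}=\tau G^1,\qquad z_{r+1}=v(\tau,t')-v(0,t').$$
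For any multiplier $(\lambda,\mu)$ of the enlarged tuple, $\mu$ maximizes $v(\tau\mu,t')-\mu z_{r+1}$ on $[0,1]$. This function is concave and nonconstant, and it has equal values at the endpoints. Hence $0<\mu<1$.

Also, $\lambda$ is a multiplier of the frame with $t_1=\tau\mu$, so it is interior. By the saddle point property, every minimizer for the enlarged tuple is a minimizer for that frame, and so lies in $O$. We have found a larger frame in $O$, which is impossible.

Thus $v$ is affine in each coordinate, and in particular it is a polynomial. Its Hessian is negative semidefinite with zero diagonal, so $v$ is affine.

Let $u$ attain $v$ at the center of the cube. The affine function $t\mapsto\Psi(u)+\sum_lt_lG^l(u)$ dominates $v$ and equals it at an interior point. Hence
$$u\text{ attains }v(t)\text{ for every }t\in[0,\tau]^k.\tag{S2.3}$$

**Construction of $\mathcal K$.** Let $F_G(z,\theta)$ be the slope of $t\mapsto\min(\Psi_{z,\theta}+tG)$ for small $t\ge0$. It is continuous on $N$, because it is a difference quotient with a fixed step. On $\arg\min\Psi_{z,\theta}$ we have $G\ge F_G$. Define
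$$\mathcal K(z,\theta)=\{u\in\arg\min\Psi_{z,\theta}:\ G(u,\theta)\le F_G(z,\theta)\text{ for all gadgets }G\}.$$
These sets are convex and have compact graph. By (S2.3), any finitely many of the defining conditions can be met. The sets are therefore nonempty by compactness. Properties 1 and 2 follow from the definition.

For property 3, let $u\in\mathcal K(z,\theta)$ and let $(G,G')$ be a conflict at $\theta$. Take a small $t>0$ and a multiplier $\lambda$ for $\Psi+tG$, and put $\mathcal L=G_0+\sum_j\lambda_jG_j$. By property 2 and (G1),
$$\Psi(u)+tG(u)=\min(\mathcal L+tG)-\lambda^\top z<\min(\mathcal L+tG')-\lambda^\top z\le\Psi(u)+tG'(u).$$
Now (G2) applies.

For property 4, cover the compact set $\arg\min\Psi\setminus O'$ by finitely many open sets $\{G^l>F_{G^l}\}$, and put $G=\sum_lG^l$. Evaluating on $\mathcal K$ gives $F_G=\sum_lF_{G^l}$, so $G>F_G$ on that compact set. By (S2.3) for the single gadget $G$, every minimizer of $\Psi+\frac\tau2G$ minimizes $\Psi$ and satisfies $G=F_G$. Hence adding $\frac\tau2G$ to $G_0$ gives a frame in $O'$. ∎

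**Pins of both kinds exist.** Suppose there were no pins. Let $W'$ be the projection of $W$ onto the $x$-space. Translating all nodes at once shows that every parent-root gadget is invariant along $W'$. We may thus restrict the root score to $W'^\perp$, where a single edge gives a coercive gadget. Lemma S2.1 on this subspace produces a pin, a contradiction.

So some pin exists. An edge to it is a coercive gadget for a root of the other kind. Applying the lemma again shows that both $X$ and $\Gamma$ are nonempty.

### S2.3 Step 3: only the direct effect of $\theta$ is visible

Apply Lemma S2.1 to a child root, with $B$ an open interval. Define the compact set
$$U=\{(y,\theta):\ y\in\mathcal K(z,\theta)\text{ for some }z\text{ with }(z,\theta)\in N\}\subset\Gamma\cap(O\times B).$$

**Lemma S2.2.** *There are a probability measure $\pi$ and a finite signed measure $\nu$ on $U$ such that $\nu(U)=0$, $\int\theta\,d\nu=1$, and*
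$$\int\ell(x,y;1,\theta)\,d\nu=\int\dot\ell(x,y)\,d\pi\qquad\text{for all }x\in\overline X.\tag{S2.4}$$

*Proof.* Let $\phi(y,\theta)=\sum_lc_l\,\ell(x_l,y;1,\theta)$ be a finite real combination with $x_l\in X$. Write $\dot\phi(y)=\partial_\theta\phi(y,\theta)$, and put $G=\sum_l|c_l|\,\ell(x_l,y;1,\theta)$.

Both $G$ and $G\pm\phi$ are gadgets. Hence $\phi$ takes a constant value $F(z,\theta)$ on $\mathcal K(z,\theta)$. The function $F$ is continuous because the graph of $\mathcal K$ is compact.

Fix $t>0$ small enough for property 2 to apply to $G$ and $G\pm\phi$. For all $(z,\theta)\in N$, all $y'\in\mathcal K(z,\theta)$ and all $y$, that property gives
$$t\,|\phi(y,\theta)-F(z,\theta)|\le\{\Psi_{z,\theta}(y)+tG(y,\theta)\}-\{\Psi_{z,\theta}(y')+tG(y',\theta)\}.\tag{S2.5}$$

**An infinitesimal step.** Let $C_1\ge1$ bound the Lipschitz constants in $\theta$ of $G_1,\dots,G_r$ on a compact product set containing $U$. This constant does not depend on $\phi$. We claim that at each interior point $(z,\theta)$ of $N$, there are $y\in\mathcal K(z,\theta)$ and points $z_s$ such that, as $s\downarrow0$,
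$$\|z_s-z\|_\infty\le C_1s,\qquad F(z_s,\theta+s)=F(z,\theta)+s\,\dot\phi(y)+o(s).\tag{S2.6}$$

Take a multiplier $\lambda$ for $\Psi_{z,\theta}+tG$, and put $\mathcal L=G_0+tG+\sum_j\lambda_jG_j$. Every point of $\mathcal K(z,\theta)$ minimizes $\mathcal L(\cdot,\theta)$. By concavity in $\theta$, the continuous functions
$$D_s(y)=\{\mathcal L(y,\theta+s)-\mathcal L(y,\theta)\}/s$$
increase, as $s\downarrow0$, to a finite lower semicontinuous function $D$. Choose $y$ to minimize $D$ over $\mathcal K(z,\theta)$.

Set $z_s=(G_j(y,\theta+s))_{j\ge1}$. The first part of (S2.6) follows from (S2.2). For small $s$ we have $(z_s,\theta+s)\in N$, and we pick $y_s\in\mathcal K(z_s,\theta+s)$.

At $\theta+s$, the points $y$ and $y_s$ give the same values $z_s$ to $G_1,\dots,G_r$. Hence (S2.5) and $\mathcal L(y,\theta)\le\mathcal L(y_s,\theta)$ yield
$$t\,|\phi(y,\theta+s)-F(z_s,\theta+s)|\le\mathcal L(y,\theta+s)-\mathcal L(y_s,\theta+s)\le s\{D(y)-D_s(y_s)\}.$$
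Every limit point $y'$ of $y_s$ lies in $\mathcal K(z,\theta)$. Along the corresponding subsequence, $\liminf D_s(y_s)\ge D_{s_0}(y')$ for every small fixed $s_0>0$. Thus $\liminf D_s(y_s)\ge D(y')\ge D(y)$.

The left side of the last display is therefore $o(s)$. Since $\phi(y,\theta+s)=F(z,\theta)+s\dot\phi(y)$, this proves (S2.6).

**A uniform inequality.** Let $N$ contain the sup-norm ball with center $(z^0,\theta^0)$ and radius $\delta>0$. For real $a,b$, put $\eta=\max_U|\phi-a-b\theta|$ and take $\alpha>2\eta/\delta$. Consider
$$F(z,\theta)-a-b\theta+\alpha\|(z,\theta)-(z^0,\theta^0)\|_\infty.$$
This function is at most $\eta$ at the center and exceeds $\eta$ at distance $\delta$ or more. It therefore attains its minimum over $N$ at an interior point. Applying (S2.6) there gives $\dot\phi(y)-b+\alpha C_1\ge0$. With $C=2C_1/\delta$, we obtain
$$\max_U(\dot\phi-b)+C\max_U|a+b\theta-\phi|\ge0\qquad\text{for all }\phi,a,b.$$

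**Duality.** The sublinear functional $(g_1,g_2)\mapsto\max_Ug_1+C\|g_2\|_\infty$, defined on pairs of continuous functions on $U$, is thus nonnegative on the subspace of pairs $(\dot\phi-b,\ a+b\theta-\phi)$. By the Hahn–Banach theorem, it dominates a linear functional that vanishes on this subspace.

By the Riesz representation theorem, that functional equals $\int g_1\,d\pi+\int g_2\,d\nu$ for a probability measure $\pi$ and a finite signed measure $\nu$. Varying $a$, $b$ and $\phi$ separately gives the three identities for $x\in X$. Continuity extends (S2.4) to $\overline X$. ∎

### S2.4 Step 4: parents attached to pinned children

Let $U\subset\Gamma$ be any compact set. A *type* is a finite nonnegative measure $\omega$ on the triples $(\rho,y,\theta)\in\{-1,1\}\times U$. Put
$$R_\omega(x)=\int\ell(x,y;\rho,\theta)\,d\omega,\qquad\gamma(\omega)=\int\{\rho+\Phi(\theta)\}\,d\omega.$$
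We regard a measure on $U$ as a measure on triples with $\rho=1$.

**Lemma S2.3.** *(a) Every $R_\omega$ has a global minimizer in $\overline X$.*

*(b) If $\gamma(\omega)>0>\gamma(\omega')$, then $R_\omega$ and $R_{\omega'}$ have no common minimizer over $\overline X$.*

*Proof.* (a) We may assume $\omega\ne0$, so that $R_\omega$ is coercive. Let $O$ be a neighborhood of its compact set of minimizers. Approximating $\omega$ weakly, we find a finitely supported type whose objective has all its minimizers in $O$. That objective is a coercive parent-root gadget, so Lemma S2.1 gives a point of $X\cap O$. Now let $O$ shrink.

(b) By (a), a common minimizer $x$ over $\overline X$ is a global minimizer of both functions. Normalize $\omega$ to have mass one, and consider the compact set
$$\mathcal E=\{(\xi,\rho+\Phi(\theta)):\ \rho=\pm1,\ (y,\theta)\in U,\ \xi\in\partial_x\ell(x,y;\rho,\theta)\}.$$
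Its convex hull contains $(0,\gamma(\omega))$. Otherwise, there would be $(v,b)$ and $\epsilon>0$ with $v^\top\xi+bg\le b\gamma(\omega)-\epsilon$ for all $(\xi,g)\in\mathcal E$. Maximizing over $\xi$ and integrating would show that $R_\omega$ has a negative directional derivative at $x$ along $v$.

So $x$ minimizes the objective of a finitely supported type with positive gap. In the same way, it minimizes that of a finitely supported type with negative gap. These two types define two parents attached to pinned children, and merging them costs nothing. This contradicts admissibility. ∎

### S2.5 Proof of Theorem 4.2

Take $U,\pi,\nu$ from Lemma S2.2, with $O$ the whole space and $B=(-1,1)$. Add to $|\nu|$ a suitable point mass with $\rho=-1$, obtaining a type $\omega$ with $\gamma(\omega)=0$. Then $\omega\pm\nu$ are types with gaps $\pm1$.

By (S2.4) and (P3), the functions $R_{\omega\pm\nu}$ differ from $R_\omega$ by constants on $\overline X$. By Lemma S2.3(a), they have a common minimizer there. This contradicts Lemma S2.3(b). ∎

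### S2.6 Proof of Theorem 4.1

**Approaching a tie from both sides.** Apply Lemma S2.1 to a child root with $B=\{0\}$. Let $\mathcal K_0$ be one of the sets $\mathcal K(z,0)$, and let $y_0$ lie in its relative interior.

For $n\ge2$, let $O_n$ be the open $1/n$-neighborhood of $\mathcal K_0$. Put $B_n=(0,1/n)$ for even $n$ and $B_n=(-1/n,0)$ for odd $n$. By property 4 and stability, some frame with $\theta\in B_n$ lies in $O_n$. Lemma S2.2 then gives $U_n\subset\Gamma\cap(O_n\times B_n)$ and measures $\pi_n,\nu_n$ with
$$\beta_n:=\int(1+\theta_+)\,d\nu_n=\begin{cases}1,&n\text{ even},\\0,&n\text{ odd}.\end{cases}$$

The set $U=(\mathcal K_0\times\{0\})\cup\bigcup_nU_n$ is a compact subset of $\Gamma$. We consider types on this set. Let $\pi_0$ be the unit mass at $(y_0,0)$.

Choose a type $\omega^*$ with gap zero that dominates a positive multiple of $\pi_0$, of each $\pi_n$ and of each $|\nu_n|$. To construct it, sum these measures with rapidly decreasing weights and add a point mass with $\rho=-1$. Let $x^*\in\overline X$ minimize $R_{\omega^*}$. Define the convex cone and the subspace
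$$\mathcal C=\{(\xi,\gamma(\omega)):\ \omega\text{ a type},\ \xi\in\partial R_\omega(x^*)\},\qquad\Lambda=\mathcal C\cap(-\mathcal C).$$
They satisfy
$$p,q\in\mathcal C,\quad p+q\in\Lambda\quad\Longrightarrow\quad p,q\in\Lambda,\tag{S2.7}$$
because $-p=q-(p+q)\in\mathcal C$.

Let $\omega$ be $\pi_0$, $\pi_n$ or $|\nu_n|$. Write $\omega^*$ as a positive multiple of $\omega$ plus another type, and apply the sum rule to $0\in\partial R_{\omega^*}(x^*)$. By (S2.7), there is $\xi_\omega\in\partial R_\omega(x^*)$ with
$$p_\omega:=(\xi_\omega,\gamma(\omega))\in\Lambda.$$

For a probability measure $\pi$ on $U$, put
$$R^\pm_\pi(x)=\int\ell(x,y;1,\theta\pm\tfrac12)\,d\pi.$$
These functions are convex, since $|\theta|<1/2$ on $U$. Their average is $R_\pi$ and their difference is $\int\dot\ell\,d\pi$. For $n=0$ and $n\ge2$, the sum rule gives
$$\xi_{\pi_n}=\tfrac12(\xi_n^++\xi_n^-),\qquad\xi_n^\pm\in\partial R^\pm_{\pi_n}(x^*).$$
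Define
$$\tilde\Lambda=\Lambda+\operatorname{span}\{(\xi_n^+-\xi_n^-,\beta_n):n\ge2\}.$$
Both $\Lambda$ and $\tilde\Lambda$ are closed, because $x$ is finite-dimensional.

**Separation implies $(0,1)\notin\tilde\Lambda$.** Suppose otherwise. For each $\sigma\in\{-1,1\}$ we can then write
$$(0,\sigma)=p+\sum_nb_n(\xi_n^+-\xi_n^-,\beta_n),\qquad p\in\Lambda.$$
Here and below, the sums run over a fixed finite set of indices. Take $M\ge2\max_n|b_n|$. The vector $p-M\sum_n(p_{\pi_n}+p_{|\nu_n|})$ lies in $\Lambda\subset\mathcal C$. It therefore equals $(\xi',\gamma(\omega'))$ for some type $\omega'$ and some $\xi'\in\partial R_{\omega'}(x^*)$. Then
$$\omega=\omega'+\sum_n(M\pi_n+M|\nu_n|+b_n\nu_n)$$
is a type with gap $\sigma$. By (S2.4), $R_\omega$ agrees on $\overline X$ with the convex function
$$R_{\omega'}+\sum_n\Big\{\big(\tfrac M2+b_n\big)R^+_{\pi_n}+\big(\tfrac M2-b_n\big)R^-_{\pi_n}+MR_{|\nu_n|}\Big\}.$$
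At $x^*$, this function has the subgradient
$$\xi'+\sum_n\{M\xi_{\pi_n}+M\xi_{|\nu_n|}+b_n(\xi_n^+-\xi_n^-)\}=0.$$
So $x^*$ minimizes $R_\omega$ over $\overline X$. This holds for both signs $\sigma$, contradicting Lemma S2.3(b).

**Joint convexity implies $(0,1)\in\tilde\Lambda$.** Put $g^\pm(x,y)=\ell(x,y;1,\pm\frac12)$. We first show that
$$\xi_0^\pm\in\partial_xg^\pm(x^*,y)\qquad\text{for every }y\in\mathcal K_0.\tag{S2.8}$$
By property 1, $\ell(x,\cdot\,;1,0)$ is constant on $\mathcal K_0$ for each $x\in X$, and hence for $x=x^*$. It is the average of the convex functions $g^\pm(x^*,\cdot)$, so both are affine on $\mathcal K_0$.

Given $y\in\mathcal K_0$, write $y_0=sy+(1-s)y'$ with $y'\in\mathcal K_0$ and $0<s\le1$. For every vector $v$, joint convexity and this affinity give
$$s\,v^\top\xi_0^\pm\le g^\pm(x^*+sv,y_0)-g^\pm(x^*,y_0)\le s\{g^\pm(x^*+v,y)-g^\pm(x^*,y)\}.$$
This proves (S2.8).

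Now fix $\beta\in\{0,1\}$ and let $n\to\infty$ through indices with $\beta_n=\beta$. The convex functions $R^\pm_{\pi_n}$ are uniformly bounded near $x^*$, so the vectors $\xi_n^\pm$ are bounded. Pass to a subsequence along which $\xi_n^\pm\to\xi^\pm$ and $\pi_n\to\pi$ weakly. Then $\pi$ is supported on $\mathcal K_0\times\{0\}$, we have $\gamma(\pi)=1$, and
$$\xi^\pm\in\partial R^\pm_\pi(x^*),\qquad\big(\tfrac12(\xi^++\xi^-),1\big)\in\Lambda,\qquad(\xi^+-\xi^-,\beta)\in\tilde\Lambda.$$

By (S2.8), also $\xi_0^\pm\in\partial R_\pi^\pm(x^*)$. Hence both
$$p=\big(\tfrac12(\xi^++\xi_0^-),1\big)\qquad\text{and}\qquad q=\big(\tfrac12(\xi_0^++\xi^-),1\big)$$
lie in $\mathcal C$. Their sum is $p_{\pi_0}+(\frac12(\xi^++\xi^-),1)\in\Lambda$, so $p,q\in\Lambda$ by (S2.7). Therefore
$$(\xi_0^+-\xi_0^-,\beta)=(\xi^+-\xi^-,\beta)-2(p-q)\in\tilde\Lambda.$$
This holds for both $\beta=0$ and $\beta=1$. Subtracting gives $(0,1)\in\tilde\Lambda$, a contradiction. ∎

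## S3 Proof of Proposition 5.1

(a) Let $m_\tau(q)=\tau\log(e^{q_1/\tau}+e^{q_2/\tau})$, so that $0\le m_\tau(q)-\max(q)\le\tau$. Let $\sigma=2$ if $A_1=1$ and $\sigma=-2$ otherwise. Define $\hat Y\in\mathbb R^2$ by $\hat Y_b=2Y_2\,1\{A_2=b\}$. Assumptions I and II give $E[\hat Y\mid H_2]=Q_2^*(S_2,\cdot)$. Set
$$L_\tau(x,q)=x^2-2\sigma x\{Y_1+m_\tau(q)+\nabla m_\tau(q)^\top(\hat Y-q)\}+M_\tau\|q-\hat Y\|^2.$$

The Hessian has $xx$-entry $2$ and bounded mixed entries. Its $qq$-block is $2M_\tau I$ plus a matrix bounded independently of $M_\tau$. So $L_\tau$ is strongly convex for sufficiently large $M_\tau$.

The gradient in $q$ is $-2\{\sigma x\nabla^2m_\tau(q)+M_\tau I\}(\hat Y-q)$. At $q=Q_2^*(S_2,\cdot)$, it has conditional mean zero given $H_2$. Consequently, the gradient of the risk vanishes at
$$f_2(s)=Q_2^*(s,\cdot),\qquad f_1(s)=\gamma_\tau(s):=E\big[\sigma\{Y_1+m_\tau(Q_2^*(S_2,\cdot))\}\mid S_1=s\big].$$
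With $\gamma(s)=Q_1^*(s,1)-Q_1^*(s,2)$, we have $|\gamma_\tau-\gamma|\le\tau$ and $|\gamma|\le10$. This score is therefore feasible. By strong convexity, every minimizing sequence converges to it at all states of positive probability.

Use the argmax link at stage 2, and choose treatment $1$ at stage 1 exactly when $x>0$. Eventually all second-stage decisions are optimal, and first-stage errors occur only where $|\gamma(s)|\le\tau$. This proves (a).

(b) Put $L(x,q)=\sum_{n\ge1}\alpha_nL_{1/n}(x_n,q)$, where the $\alpha_n>0$ decrease fast enough for uniform convergence. All summands have the same second-stage minimizer. Hence, along any minimizing sequence, $f_2\to Q_2^*$ and the $n$th coordinate of $f_1$ converges to $\gamma_{1/n}$.

Keep the argmax link at stage 2. At stage 1, find the first $n$ with $|x_n|>2/n$, and choose treatment $1$ exactly when such an $n$ exists and $x_n>0$.

If $\gamma(s)>0$, then $\gamma_{1/n}(s)>-1/n$ for all $n$, and $\gamma_{1/n_0}(s)>2/n_0$ for some $n_0$. Convergence of the first $n_0$ coordinates shows that the link eventually chooses treatment $1$. The case $\gamma(s)<0$ is symmetric, and both treatments are optimal when $\gamma(s)=0$. ∎

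## References

Antos, A., Szepesvári, C. and Munos, R. (2008). Learning near-optimal policies with Bellman-residual minimization based fitted policy iteration and a single sample path. *Machine Learning* 71.

Baird, L. (1995). Residual algorithms: Reinforcement learning with function approximation. *ICML*.

Barnard, E. (1993). Temporal-difference methods and Markov models. *IEEE Transactions on Systems, Man, and Cybernetics* 23.

Bas-Serrano, J., Curi, S., Krause, A. and Neu, G. (2021). Logistic Q-learning. *AISTATS*. arXiv:2010.11151.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. *The Econometrics Journal* 21.

Crandall, M. G. and Lions, P.-L. (1983). Viscosity solutions of Hamilton–Jacobi equations. *Transactions of the American Mathematical Society* 277.

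Feng, Y., Li, L. and Liu, Q. (2019). A kernel loss for solving the Bellman equation. *NeurIPS*.

Finocchiaro, J., Frongillo, R. and Waggoner, B. (2021). Unifying lower bounds on prediction dimension of consistent convex surrogates. arXiv:2102.08218.

Laha, N., Chapagain, N., Cicherski, V. and Sonabend-W, A. (2025). On Fisher consistency of surrogate losses for optimal dynamic treatment regimes with multiple categorical treatments per stage. arXiv:2505.17285.

Laha, N., Sonabend-W, A., Mukherjee, R. and Cai, T. (2024). Finding the optimal dynamic treatment regimes using smooth Fisher consistent surrogate loss. *The Annals of Statistics* 52.

Liu, S. X., Regol, F., Valkanas, A., Rebeschini, P. and Coates, M. (2026). Bayes-consistent losses for adaptive inference in classification. arXiv:2610.39709.

Manne, A. S. (1960). Linear programming and sequential decisions. *Management Science* 6.

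Mehta, P. G. and Meyn, S. P. (2020). Convex Q-learning, Part 1: Deterministic optimal control. arXiv:2008.03559.

Ramaswamy, H. G. and Agarwal, S. (2016). Convex calibration dimension for multiclass loss matrices. *Journal of Machine Learning Research* 17.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Sutton, R. S. and Barto, A. G. (2018). *Reinforcement Learning: An Introduction*, 2nd ed. MIT Press.
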